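\documentclass[a4paper]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{construction}[equation]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bsa}{\boldsymbol a}
\newcommand{\bsb}{\boldsymbol b}
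\newcommand{\bsf}{\boldsymbol f}
\newcommand{\bsX}{\boldsymbol X}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Rank varieties for commutative algebras]
{Rank varieties and $\pi$-points for commutative algebras in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R=Q/(f_1,\dots,f_c)$, where $Q$ is smooth over an algebraically closed field $k$ of characteristic $p$. Adjoining $p$th roots turns each $R$-module into a representation of an elementary abelian $p$-group of rank $c$. We prove that the support set of the module, in the sense of Avramov, is the rank variety of this representation, in the sense of Carlson. The module can be infinitely generated, and the $f_i$ need not form a regular sequence. Thus the one algebra $k[t]/(t^p)$ supplies $\pi$-points for all these rings. This gives generic Jordan types and non-maximal rank varieties for modules of finite length. They do not depend on the choice of the $f_i$, and for the residue field they record Hilbert--Kunz functions and Hasse invariants.
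\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Carlson~\cite{Ca} attaches a variety to a representation of an elementary abelian $p$-group by restricting it to subalgebras $k[t]/(t^p)$ of the group algebra and testing for freeness. Avramov~\cite{Av} attaches one to a module over a complete intersection by restricting it to hypersurfaces and testing for finite projective dimension. Jorgensen~\cite{Jo} and Pollitz~\cite{Po} carried the second construction over to arbitrary local rings. Since the group algebra is a complete intersection, Carlson's theory is usually regarded as a special case of Avramov's.

The special case has much more structure, because a module over $k[t]/(t^p)$ has a Jordan type. In the setting of the $\pi$-points of Friedlander and Pevtsova~\cite{FP07}, this leads to generic Jordan types~\cite{FPS}, modules of constant Jordan type~\cite{CFP}, and non-maximal rank varieties~\cite{FP10}. For commutative rings all this appears to require equations of the shape $s^p$. The group algebra of an elementary supergroup scheme can have one further equation, $s^p-\sigma^2$, and for this reason Benson, Iyengar, Krause and Pevtsova~\cite{BIKP} replace $k[t]/(t^p)$ by the infinite dimensional algebra $k[t,\tau]/(t^p-\tau^2)$. They prove that their $\pi$-points detect projectivity by a reduction to Avramov's theory, and suggest that there should be a $\pi$-point approach to arbitrary modules over complete intersections.

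Here we make the reduction in the opposite direction: in characteristic $p$, Avramov's theory can be obtained from Carlson's, whatever the equations are. Let $R=Q/(f_1,\dots,f_c)$ with $Q$ smooth, and let $M$ be an $R$-module. On
\[
\Phi M=Q^{1/p}\otimes_QM
\]
the elements $f_i^{1/p}$ act as commuting operators with $p$th power zero, so $\Phi M$ is a representation of $(\bbZ/p)^c$. A linear combination of these operators is the $p$th root of a linear combination of the $f_i$. Theorem~\ref{th:main} says that $\Phi M$ is free over the former exactly when $M$ has finite flat dimension over the hypersurface defined by the latter. It also holds after extending or coextending the field, and so it describes both the support and the cosupport of any module.

Jordan types now make sense for $R$-modules of finite length. The generic one, and the loci where it degenerates, do not depend on the generators chosen for the ideal (Theorem~\ref{th:jordan}). Over an artinian complete intersection these loci are constant on Auslander--Reiten components of complexity at least two (Theorem~\ref{th:AR}). They contain information that supports and Betti numbers do not. For the residue field of a ring defined by three ternary cubics, one of them is the supersingular locus in the corresponding net of curves.

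The ingredients have a history. Avramov and Miller~\cite{AM} study the Frobenius map of a complete intersection by factoring it through what is here the ring $\Phi R$. Theorem~\ref{th:flat} is a translation, by means of that factorisation, of the Frobenius criterion for finite flat dimension in~\cite{AM,FM,MW}. Han and Monsky~\cite{HM} use the Jordan type of a single equation acting on $\Phi k$ to compute Hilbert--Kunz functions. Avramov and Iyengar~\cite{AI} give a rank condition for support sets of a different kind, built from Koszul complexes. What appears to be new is the identification of the two support theories, and the invariants that come from it.

The result falls short of what one would most like, namely $\pi$-points and a tensor product formula for all finite dimensional Hopf algebras for which such a formula is expected. Our method needs commutativity throughout, and it does not settle that problem.

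\subsection*{Outline of the paper}
The functor $\Phi$ is constructed in Section~\ref{se:functor} and related to flat dimension in Section~\ref{se:flat}. The comparison of supports is in Section~\ref{se:pi}, and Section~\ref{se:rank} spells it out for modules of finite length, including the case of supergroups. Sections~\ref{se:jordan} and~\ref{se:AR} concern Jordan types. In Section~\ref{se:residue} we interpret them for the residue field.

\section{The group attached to a set of equations}
\label{se:functor}

Fix an algebraically closed field $k$ of characteristic $p>0$; the prime $2$ is allowed. The letter $q$ stands for a power $p^e$ with $e\ge1$. Let $Q$ be a regular noetherian domain of finite Krull dimension containing $k$, and write $Q^{1/q}$ for the ring of $q$th roots of its elements. By Kunz~\cite{Ku}, each extension in the tower $Q\subseteq Q^{1/p}\subseteq Q^{1/p^2}\subseteq\cdots$ is faithfully flat.

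We call $Q$ \emph{geometric} if it is a localisation of a smooth $k$-algebra of finite type. Then $Q^{1/q}$ is a finitely generated projective $Q$-module. Moreover, for each algebraically closed field $K\supseteq k$, the ring $Q_K=K\otimes_kQ$ is a geometric domain over $K$, and
\begin{equation}
\label{eq:roots}
(Q_K)^{1/q}=K\otimes_kQ^{1/q}.
\end{equation}
Indeed, the $q$th power map $K\otimes_kQ^{1/q}\to K\otimes_kQ$ is bijective, because it is bijective on $K$, on $k$, and from $Q^{1/q}$ to $Q$.

\begin{construction}
\label{con:Phi}
Let $\bsf=f_1,\dots,f_c$ be $k$-linearly independent elements of $Q$ that generate a proper ideal $I$, and put $R=Q/I$. Let $E_q$ be the group $(\bbZ/q)^c$, with generators $g_1,\dots,g_c$. With $t_i=g_i-1$ its group algebra is
\[
kE_q=k[t_1,\dots,t_c]/(t_1^q,\dots,t_c^q).
\]
The ring $P_q=Q^{1/q}/IQ^{1/q}$ is a faithfully flat $R$-algebra, and there is a homomorphism of $k$-algebras
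\[
kE_q\longrightarrow P_q,\qquad t_i\mapsto f_i^{1/q}.
\]
For an $R$-module $M$ we use it to regard
\[
\Phi_qM=P_q\otimes_RM=Q^{1/q}\otimes_QM
\]
as a $kE_q$-module. The functor $\Phi_q$ is exact. We abbreviate $E_p$ to $E$ and $\Phi_p$ to $\Phi$.
\end{construction}

\begin{example}
\label{ex:group}
Take $Q=k[s_1,\dots,s_c]$ and $f_i=s_i^p$, so that $R\cong kE$. The roots $f_i^{1/p}=s_i$ lie in $Q$, and hence $\Phi M$ is a direct sum of $p^c$ copies of $M$.
\end{example}

We shall use that a module $N$ over $kE_q$, finitely generated or not, is free if and only if $\Tor_i^{kE_q}(k,N)=0$ for one, equivalently for every, $i\ge1$. This holds because $kE_q$ is artinian, local and self-injective.

\begin{lemma}
\label{le:level}
The $kE_q$-module $\Phi_qM$ is free if and only if the $kE$-module $\Phi M$ is free.
\end{lemma}

\begin{proof}
Identify $E$ with the largest elementary abelian subgroup of $E_q$. By Chouinard's theorem~\cite{Ch}, a $kE_q$-module is free if and only if its restriction to $E$ is free. The subalgebra $kE$ is generated by the elements $t_i^{q/p}$, and these act on $\Phi_qM$ as $f_i^{1/p}$. So the restriction of $\Phi_qM$ is $Q^{1/q}\otimes_{Q^{1/p}}\Phi M$, with $kE$ acting on the second factor. Flatness gives
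\[
\Tor_1^{kE}(k,\Phi_qM)\cong Q^{1/q}\otimes_{Q^{1/p}}\Tor_1^{kE}(k,\Phi M),
\]
and the claim follows from faithful flatness.
\end{proof}

Given a field $K\supseteq k$, we write $M_K=K\otimes_kM$ and $M^K=\Hom_k(K,M)$. Both are modules over $R_K=Q_K/IQ_K$.

\begin{lemma}
\label{le:fields}
Suppose that $Q$ is geometric and $K$ is algebraically closed. There are isomorphisms of $KE$-modules
\[
\Phi(M_K)\cong(\Phi M)_K\quad\text{and}\quad \Phi(M^K)\cong(\Phi M)^K,
\]
where on the left $\Phi$ is formed with respect to $Q_K$.
\end{lemma}

\begin{proof}
By \eqref{eq:roots}, one has $\Phi N=Q^{1/p}\otimes_QN$ for each $R_K$-module $N$. The functor $Q^{1/p}\otimes_Q-$ commutes with $K\otimes_k-$. It also commutes with $\Hom_k(K,-)$, since $Q^{1/p}$ is finitely generated and projective over $Q$. Both canonical isomorphisms are linear over $K$ and over $Q^{1/p}$, hence over $KE$.
\end{proof}

\section{Flat dimension}
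\label{se:flat}

Write $R^{(e)}$ for $R$ regarded as an algebra over itself through the map $x\mapsto x^{p^e}$. We need the following result of Marley and Webb~\cite[Theorem~1.1]{MW}. If $R$ is noetherian, of characteristic $p$ and of finite Krull dimension, and $M$ is an $R$-module with $\Tor_i^R(R^{(e)},M)=0$ for all $i\ge1$ and infinitely many $e$, then $M$ has finite flat dimension.

\begin{theorem}
\label{th:flat}
Suppose that $\bsf$ is a regular sequence. An $R$-module $M$ has finite flat dimension if and only if $\Phi M$ is a free $kE$-module.
\end{theorem}

\begin{proof}
The $q$th power map is a ring isomorphism $Q^{1/q}\to Q$, so the elements $f_i^{1/q}$ form a regular sequence in $Q^{1/q}$. Thus, with $T=k[t_1,\dots,t_c]$, the groups $\Tor_i^T(k,Q^{1/q})$ vanish for $i\ge1$. By induction on length, the same holds with $k$ replaced by any finitely generated $kE_q$-module. It follows that $P_q=kE_q\otimes_TQ^{1/q}$ is flat over $kE_q$.

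The $q$th power map also induces an isomorphism of $R$-algebras
\[
k\otimes_{kE_q}P_q=Q^{1/q}/(f_1^{1/q},\dots,f_c^{1/q})\cong R^{(e)}.
\]
As $P_q$ is flat over both $kE_q$ and $R$, base change yields
\begin{equation}
\label{eq:tor}
\Tor_i^{kE_q}(k,\Phi_qM)\cong\Tor_i^{P_q}(R^{(e)},P_q\otimes_RM)\cong\Tor_i^R(R^{(e)},M).
\end{equation}
If $M$ has finite flat dimension, these groups vanish for $i\gg0$, and so $\Phi M$ is free. Conversely, if $\Phi M$ is free then so is each $\Phi_qM$, by Lemma~\ref{le:level}. The groups \eqref{eq:tor} then vanish for all $i\ge1$ and all $e\ge1$, and the result of Marley and Webb applies.
\end{proof}

\section{$\pi$-points and support sets}
\label{se:pi}

In this section $Q$ is geometric, and $K$ ranges over the algebraically closed extension fields of $k$. The sequence $\bsf$ is not assumed to be regular.

\begin{definition}
For $\bsb\in\bbP^{c-1}(K)$ put $h_{\bsb}=b_1f_1+\dots+b_cf_c$. The \emph{support set} of an $R_K$-module $N$ is
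\[
V^h(N)=\{\bsb\in\bbP^{c-1}(K)\mid N\text{ has infinite flat dimension over }Q_K/(h_{\bsb})\}.
\]
For $\bsa\in\bbP^{c-1}(K)$ consider the $\pi$-point of $E$ given by
\[
\alpha_{\bsa}\colon K[t]/(t^p)\longrightarrow KE,\qquad t\mapsto a_1t_1+\dots+a_ct_c.
\]
The \emph{rank variety} of a $KE$-module $L$ is
\[
V^r(L)=\{\bsa\in\bbP^{c-1}(K)\mid \alpha_{\bsa}^*(L)\text{ is not free}\}.
\]
Let $F$ be the bijection of $\bbP^{c-1}(K)$ that raises each coordinate to the power $p$.
\end{definition}

\begin{theorem}
\label{th:main}
For every $R$-module $M$ and every $K$ one has
\[
V^h(M_K)=F\bigl(V^r((\Phi M)_K)\bigr)\quad\text{and}\quad
V^h(M^K)=F\bigl(V^r((\Phi M)^K)\bigr).
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{le:fields} it suffices to prove that $V^h(N)=F(V^r(\Phi N))$ for each $R_K$-module $N$. Fix $\bsa$ and put $h=h_{F(\bsa)}$. The $f_i$ remain linearly independent over $K$, so $h$ is a non-zero element of the domain $Q_K$. It is not a unit, since it lies in $IQ_K$. Hence Theorem~\ref{th:flat} applies to the field $K$, the ring $Q_K$ and the one-term sequence $h$.

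That theorem says that $N$ has finite flat dimension over $Q_K/(h)$ if and only if $(Q_K)^{1/p}\otimes_{Q_K}N$ is free over $K[t]/(t^p)$, where $t$ acts as $h^{1/p}$. But
\[
h^{1/p}=(a_1^pf_1+\dots+a_c^pf_c)^{1/p}=a_1f_1^{1/p}+\dots+a_cf_c^{1/p},
\]
so this $K[t]/(t^p)$-module is $\alpha_{\bsa}^*(\Phi N)$.
\end{proof}

In other words, the support and the cosupport of $M$ are the $\pi$-support and the $\pi$-cosupport of $\Phi M$. The exact functors $M\mapsto\alpha_{\bsa}^*((\Phi M)_K)$ play the part of $\pi$-points for $R$.

Dade's lemma for infinite dimensional modules states that a $kE$-module $L$ is free if and only if $V^r(L_K)$ is empty for all $K$; see~\cite[Theorem~5.2]{BCR96}. The same is true with $L^K$ in place of $L_K$; see~\cite[\S5]{BIKP17}. Together with Theorems~\ref{th:flat} and~\ref{th:main} this proves the next result. In characteristic $p$ it extends the detection theorem in the appendix of~\cite{BIKP}, where the ring is local and the module has finite Loewy length.

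\begin{corollary}
\label{co:detection}
If $\bsf$ is a regular sequence, then these properties of an $R$-module $M$ are equivalent:
\begin{enumerate}[\quad\rm(1)]
\item $M$ has finite flat dimension;
\item $V^h(M_K)$ is empty for all $K$;
\item $V^h(M^K)$ is empty for all $K$. \qed
\end{enumerate}
\end{corollary}

\section{The rank variety}
\label{se:rank}

From now on $Q$ is geometric and local, with maximal ideal $\fm$, residue field $k$ and dimension $n$. We take for $\bsf$ a minimal generating set of $I\ne0$, and use it to identify $\bbP^{c-1}(k)$ with the space $\bbP(I/\fm I)$ of lines in $I/\fm I$. All $R$-modules will have finite length. Since $Q^{1/q}$ is free of rank $q^n$ over $Q$, one has
\[
\dim_k\Phi_qM=q^n\dim_kM.
\]
A finite dimensional $k[t]/(t^p)$-module $W$ is free exactly when $t^{p-1}$ has rank $(\dim_kW)/p$ on it. Theorem~\ref{th:main} therefore takes the following form.

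\begin{corollary}
A point $F(\bsa)$ lies in $V^h(M)$ if and only if the operator $(\sum a_if_i^{1/p})^{p-1}$ on $\Phi M$ has rank less than $p^{n-1}\dim_kM$. \qed
\end{corollary}

\begin{example}
Let $p\ge3$, and let $R$ be the group algebra of an elementary supergroup scheme studied in~\cite{BIKP}, namely
\[
k[s_1,\dots,s_r,\sigma]/(s_1^p,\dots,s_{r-1}^p,\,s_r^{p^m},\,s_r^p-\sigma^2).
\]
The $p$th roots of the equations are
\[
s_1,\ \dots,\ s_{r-1},\quad s_r^{p^{m-1}},\quad s_r-\sigma^{2/p}.
\]
They lie in $Q[\sigma^{1/p}]$, over which $Q^{1/p}$ is free. So $\Phi M$ is a direct sum of copies of the representation $Q[\sigma^{1/p}]\otimes_QM$ of $(\bbZ/p)^{r+1}$, which has dimension $p\dim_kM$. By~\cite[\S5]{BIKP} and Theorem~\ref{th:main}, a non-zero point $(a_1,\dots,a_{r+1})$ belongs to the rank variety defined there if and only if $[a_1,\dots,a_r,a_{r+1}^2]$ belongs to the classical rank variety of this representation.

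The test algebra $k[t,\tau]/(t^p-\tau^2)$ is explained in the same way. After adjoining $\tau^{1/p}$ it becomes $k[\tau^{1/p}]\otimes_kk[u]/(u^p)$, with $u=t-\tau^{2/p}$.
\end{example}

\begin{remark}
Suppose that $R$ is an artinian complete intersection. In its stable category, $M$ belongs to the thick subcategory generated by $N$ if and only if $V^h(M)\subseteq V^h(N)$; see~\cite{CI,St}. The corresponding statement for $kE$ is in~\cite{BCR97}. Theorem~\ref{th:main} thus shows that $M$ is generated by $N$ in this sense if and only if $\Phi M$ is generated by $\Phi N$.
\end{remark}

\section{Jordan types}
\label{se:jordan}

Each $f\in I$ gives an operator $f^{1/q}$ on $\Phi_qM$ whose $q$th power is zero. Its Jordan type can change when an element of $\fm I$ is added to $f$. We shall see that this does not happen at the points where the Jordan type is as large as possible.

The lemma below is a version of the rank invariance theorem of Friedlander, Pevtsova and Suslin~\cite[\S1]{FPS}. We give a proof by multiplicities. It uses the following facts from~\cite[\S4.7]{BH}. If $\boldsymbol y$ is a system of parameters for a non-zero finitely generated module $C$ over a noetherian local ring, then the length of $C/\boldsymbol yC$ is at least the multiplicity $e(\boldsymbol y,C)$, with equality if and only if $C$ is Cohen--Macaulay. Moreover $e(\boldsymbol y,-)$ is additive on short exact sequences.

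\begin{lemma}
\label{le:CM}
Let $W\ne0$ be a finite dimensional $k$-vector space, and let $B\subseteq\End_k(W)$ be a commutative local subalgebra with maximal ideal $\fn$. Let $\theta$ be a polynomial in $X_1,\dots,X_c$ with coefficients in $\fn$, and put
\[
\rho=\max\{\rank\theta(\bsa)\mid \bsa\in k^c\}.
\]
If $\bsb\in B^c$ has residue $\bsa\in k^c$, then $\rank\theta(\bsb)\le\rho$, and equality holds if and only if $\rank\theta(\bsa)=\rho$.
\end{lemma}

\begin{proof}
Let $O$ be the local ring of $k[X_1,\dots,X_c]$ at $\bsa$, and set
\[
C=\Coker(\theta\colon W\otimes_kO\to W\otimes_kO).
\]
This is a finitely generated module over the local ring $B\otimes_kO$, which has dimension $c$ and residue field $k$. As $k$ is infinite, the rank of $C$ over $O$ is $w=\dim_kW-\rho$. This number is positive, because the values of $\theta$ are nilpotent. Hence $C$ has dimension $c$.

The sequences $\bsX-\bsa$ and $\bsX-\bsb$ agree modulo the nilpotent ideal $\fn$, so both are systems of parameters for $C$. They act in the same way on each quotient $\fn^iC/\fn^{i+1}C$. Additivity gives
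\[
e(\bsX-\bsb,C)=e(\bsX-\bsa,C)=w.
\]
On the other hand $C/(\bsX-\bsb)C\cong\Coker\theta(\bsb)$. So $\Coker\theta(\bsb)$ has dimension at least $w$, with equality if and only if $C$ is Cohen--Macaulay. The last condition depends only on $\bsa$. Taking $\bsb=\bsa$ shows that it is equivalent to $\rank\theta(\bsa)=\rho$.
\end{proof}

\begin{definition}
Fix $q$ and an integer $j$ with $1\le j<q$. For $f\in I$ set
\[
\delta^j_M(f)=\frac{q-j}{q}\dim_k\Phi_qM-\rank\bigl(f^{j/q}\colon\Phi_qM\to\Phi_qM\bigr).
\]
If $f^{1/q}$ has $m_i$ Jordan blocks of size $i$ on $\Phi_qM$, then
\begin{equation}
\label{eq:delta}
\delta^j_M(f)=\sum_{i=1}^{q}m_i\Bigl(\min(i,j)-\frac{ij}{q}\Bigr).
\end{equation}
The coefficient of $m_i$ is positive for $i<q$ and zero for $i=q$. So $\delta_M^j(f)\ge0$, with equality if and only if all blocks have size $q$.
\end{definition}

\begin{theorem}
\label{th:jordan}
There is a proper closed subset $\Gamma^j_q(M)$ of $\bbP(I/\fm I)$ with the following properties.
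\begin{enumerate}[\quad\rm(1)]
\item An element $f\in I\smallsetminus\fm I$ minimises the function $\delta^j_M$ on $I$ if and only if its class is not in $\Gamma^j_q(M)$.
\item $\Gamma_q^j(M\oplus N)=\Gamma_q^j(M)\cup\Gamma_q^j(N)$.
\item If $V^h(M)\ne\bbP(I/\fm I)$, then $\Gamma_q^j(M)=V^h(M)$.
\end{enumerate}
In particular, $f^{1/q}$ has the same Jordan type on $\Phi_qM$ for all $f\in I\smallsetminus\fm I$ whose class lies outside $\bigcup_j\Gamma_q^j(M)$.
\end{theorem}

\begin{proof}
We may assume that $M\ne0$. Apply Lemma~\ref{le:CM} to $W=\Phi_qM$, the image $B$ of $Q^{1/q}$ in $\End_k(W)$, and
\[
\theta=(X_1f_1^{1/q}+\dots+X_cf_c^{1/q})^j.
\]
The points $\bsa\in\bbP^{c-1}(k)$ with $\rank\theta(\bsa)<\rho$ form a proper closed subset. Let $\Gamma_q^j(M)$ be its image under the homeomorphism $F^e$.

(1) Write $f\in I$ as $\sum u_if_i$ with $u_i\in Q$. Then $f^{j/q}=\theta(u_1^{1/q},\dots,u_c^{1/q})$. If $a_i$ is the residue of $u_i^{1/q}$, the class of $f$ in $I/\fm I$ has coordinates $a_i^q$. The lemma says that $f^{j/q}$ has rank at most $\rho$, and that for $f\notin\fm I$ the rank is $\rho$ exactly when this class is not in $\Gamma_q^j(M)$.

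(2) One has $\delta^j_{M\oplus N}=\delta^j_M+\delta^j_N$. Projective space is irreducible, so by (1) some $f$ minimises both summands. Hence an element minimises the sum if and only if it minimises both summands.

(3) Apply Lemma~\ref{le:level} and Theorem~\ref{th:flat} to the one-term sequence $h_{\bsb}$. They show that $\delta_M^j(h_{\bsb})=0$ if and only if $\bsb\notin V^h(M)$. Under the hypothesis the minimum of $\delta^j_M$ is therefore zero, and (1) gives the claim.

The last assertion holds because the ranks of the powers of a nilpotent operator determine its Jordan type.
\end{proof}

Following~\cite{FP10,FPS}, we call the $\Gamma_q^j(M)$ the \emph{non-maximal rank varieties} of $M$, and the Jordan type off their union the \emph{generic Jordan type} of $M$ at level $q$. By (1), they depend on the surjection $Q\to R$ but not on $\bsf$. By (3), the varieties carry new information only for modules whose support is everything, which is where the support itself says nothing. For $R=kE$ and $q=p$ they are the varieties of~\cite{FP10}, up to $F$, by Example~\ref{ex:group}.

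\section{Auslander--Reiten components}
\label{se:AR}

Suppose now that $R$ is an artinian complete intersection. It is a symmetric algebra, so the almost split sequence that ends in a non-free indecomposable module $M$ has the form
\begin{equation}
\label{eq:AR}
0\longrightarrow\Omega^2M\longrightarrow X\longrightarrow M\longrightarrow0;
\end{equation}
see~\cite{ARS} for this and the other facts on such sequences used below.

Fix $f\in I\smallsetminus\fm I$, and let $A=k[t]/(t^q)$ act on $P_q$ through $t\mapsto f^{1/q}$. The element $f$ extends to a regular sequence generating $I$, so $R$ has finite flat dimension over $Q/(f)$. Theorem~\ref{th:flat} and Lemma~\ref{le:level} show that $P_q=\Phi_qR$ is free over $A$.

\begin{lemma}
\label{le:Omega}
One has $\delta^j_{\Omega M}(f)=\delta^{q-j}_M(f)$, and hence $\Gamma_q^j(\Omega M)=\Gamma_q^{q-j}(M)$.
\end{lemma}

\begin{proof}
The functor $\Phi_q$ is exact and takes free $R$-modules to free $A$-modules. So, up to free summands, $\Phi_q(\Omega M)$ is the syzygy of the $A$-module $\Phi_qM$. Taking the syzygy replaces a block of size $i<q$ by one of size $q-i$. The coefficient in \eqref{eq:delta} does not change when $(i,j)$ is replaced by $(q-i,q-j)$.
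\end{proof}

The next argument is modelled on one for finite group schemes in~\cite[\S8]{CFP}.

\begin{lemma}
\label{le:split}
If the Betti numbers of $M$ are unbounded, then $\Phi_q$ takes \eqref{eq:AR} to a split sequence of $A$-modules.
\end{lemma}

\begin{proof}
Put $P^*=\Hom_R(P_q,R)$. As $P_q$ is finitely generated and free over $R$, there is an isomorphism $\Phi_q\cong\Hom_R(P^*,-)$ of functors to $A$-modules. So $\Phi_q$ has the left adjoint $L=P^*\otimes_A-$. The module $P^*$ is free over $R$. It is also free over $A$, since $P^*\cong\Hom_k(P_q,k)$ and $A$ is self-injective. Thus $L$ is exact and takes free modules to free modules.

Every finitely generated $A$-module $W$ has bounded Betti numbers, and so the same is true of $LW$. Hence no map $LW\to M$ is a split epimorphism, and every such map lifts to $X$. By adjunction every map $W\to\Phi_qM$ lifts to $\Phi_qX$. Apply this to the identity map of $\Phi_qM$.
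\end{proof}

\begin{theorem}
\label{th:AR}
If a component of the stable Auslander--Reiten quiver of $R$ contains a module with unbounded Betti numbers, then each $\Gamma_q^j$ is constant on that component.
\end{theorem}

\begin{proof}
If $M$ has bounded Betti numbers, then so do $\Omega^{\pm2}M$ and the summands of $X$ in \eqref{eq:AR}. Hence every module in the given component has unbounded Betti numbers.

For such a module $M$, Lemmas~\ref{le:Omega} and~\ref{le:split} give $\delta^j_X=2\delta^j_M$ on $I\smallsetminus\fm I$. Therefore $\Gamma_q^j(X)=\Gamma_q^j(M)$. If there is an arrow $N\to M$ in the quiver, then $N$ is a summand of $X$, so $\Gamma_q^j(N)\subseteq\Gamma_q^j(M)$ by Theorem~\ref{th:jordan}(2). There is then also an arrow $\Omega^2M\to N$, and the same reasoning yields
\[
\Gamma_q^j(M)=\Gamma_q^j(\Omega^2M)\subseteq\Gamma_q^j(N).\qedhere
\]
\end{proof}

\section{The residue field}
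\label{se:residue}

Over a group algebra the trivial module has the same Jordan type at every $\pi$-point. Over other rings its Jordan types measure the singularities of the hypersurfaces $Q/(f)$.

Let $\fm^{[q]}$ be the ideal generated by the $q$th powers of the elements of $\fm$. The $q$th power map is a semilinear bijection from $\Phi_qk$ to $Q/\fm^{[q]}$, and it carries $f^{1/q}$ to multiplication by $f$. For $0\ne f\in I$ one can therefore read off three familiar numbers from the Jordan type of $f^{1/q}$ on $\Phi_qk$.
\begin{enumerate}[\quad\rm(i)]
\item The number of blocks is the length of $Q/((f)+\fm^{[q]})$. This is the value at $q$ of the Hilbert--Kunz function of $Q/(f)$.
\item The number of blocks of size $q$ is the length of $Q/(\fm^{[q]}:f^{q-1})$. This is the Frobenius splitting number of $Q/(f)$ at $q$; see~\cite{AE,Fe}.
\item The size of the largest block is the least $j$ with $f^j\in\fm^{[q]}$. Divided by $q$, it tends to the $F$-pure threshold of $f$.
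\end{enumerate}
Theorem~\ref{th:jordan}, applied to $M=k$, now has the following consequence.

\begin{corollary}
For each $q$ there is a dense open subset $U$ of $\bbP(I/\fm I)$ such that the numbers \textup{(i)--(iii)} are the same for all $f\in I\smallsetminus\fm I$ whose class lies in $U$. These elements minimise \textup{(i)}, and maximise \textup{(ii)} and \textup{(iii)}, among all non-zero elements of $I$. \qed
\end{corollary}

\begin{example}
Let $Q$ be the local ring of $k[x,y,z]$ at the origin, and let $f_1,f_2,f_3$ be a regular sequence of cubic forms. The support set of $k$ is $\bbP^2(k)$, and the Betti numbers of $k$ over $R$ do not depend on the forms.

The graded algebra $Q/\fm^{[p]}$ has top degree $3(p-1)$, spanned by $(xyz)^{p-1}$. So multiplication by $h_{\bsb}^{p-1}$ has rank one if the coefficient $H(\bsb)$ of $(xyz)^{p-1}$ in $h_{\bsb}^{p-1}$ is non-zero, and rank zero otherwise. When the cubic curve $h_{\bsb}=0$ is smooth, $H(\bsb)$ is its Hasse invariant; see~\cite[IV.4.21]{Ha}. If the net contains an ordinary elliptic curve, then $H$ is a non-zero form of degree $p-1$ and
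\[
\Gamma_p^{p-1}(k)=\{\bsb\in\bbP^2(k)\mid H(\bsb)=0\}.
\]
The smooth members of the net that lie in this locus are exactly the supersingular ones. By Theorem~\ref{th:AR}, the same locus is attached to every module in the stable Auslander--Reiten component of $k$.
\end{example}

\end{document}
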